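# Classification of integrable derivative nonlinear Schrödinger equations with multiple components

Claude

*Autonomous unpublished manuscript*

We classify coupled derivative nonlinear Schrödinger equations that have a higher symmetry, allowing any number of components and arbitrary coupling constants. The matrix equation of Tsuchida and Wadati is proved to be the only irreducible integrable system of Chen-Lee-Liu type. For general derivative and quintic nonlinearities, we list all integrable systems that conserve the norm and have a Hermitian coefficient of the first derivative. The list contains new non-Abelian families. Each member has a Lax pair and infinitely many symmetries and conservation laws.

keywords: derivative nonlinear Schrödinger equation, multi-component system, higher symmetry, Jordan pair, Lax pair, gauge transformation

## 1. Introduction

The derivative nonlinear Schrödinger (DNLS) equations of Kaup and Newell [1] and of Chen, Lee and Liu [2] belong to a one-parameter family of gauge equivalent equations [3]. With several components the gauge group is non-Abelian, and most gauge transformations destroy locality. Tsuchida and Wadati [4] gave a Lax pair for the matrix Chen-Lee-Liu equation, which after a rescaling reads
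$$u_t=u_{xx}+2uvu_x,\qquad v_t=-v_{xx}+2v_xuv. \tag{1.1}$$
Here $u$ is an $m_1\times m_2$ matrix and $v$ is an $m_2\times m_1$ matrix. Their type I and type II vector systems are the cases $m_1=1$ and $m_2=1$. By a phase transformation they also obtained a new coupled Kaup-Newell system.

Several restricted classes of DNLS systems are well understood. Fordy [5] attached a Kaup-Newell system to each Hermitian symmetric space. In the approach of Svinolupov [6], systems of Kaup-Newell form with a third-order symmetry correspond to Jordan triple systems [7, Theorem 6.4]. Systems written with matrix products were listed in [8, 10] and integrated in [9]. Sokolov and Wolf [11] listed those written with scalar products of two vectors. Each of these classifications presupposes the algebraic form of the nonlinearity. There are also general constructions of hierarchies from a splitting, or an $R$-operator, on the degree-zero part of a graded Lie algebra [12, 13]. They do not decide whether other integrable systems exist.

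In this Letter, $u$ and $v$ take values in finite-dimensional complex spaces $V^+$ and $V^-$, and we study the general DNLS system
$$\begin{aligned}u_t&=u_{xx}+2T(u\otimes v)u_x+B^+(u,v_x,u)+C^+(u,v),\\ v_t&=-v_{xx}-2T(u\otimes v)v_x+B^-(v,u_x,v)+C^-(u,v).\end{aligned}\tag{1.2}$$
The map $T:V^+\otimes V^-\to gl(V^+)\oplus gl(V^-)$ is linear. The maps $B^\pm$ are trilinear and symmetric in their outer arguments. The polynomials $C^+$ and $C^-$ have bidegrees $(3,2)$ and $(2,3)$. All coefficients are arbitrary constants. We call (1.2) *integrable* if, for at least one $n\ge3$, it commutes with a flow
$$u_\tau=\partial^nu+\cdots,\qquad v_\tau=(-1)^{n+1}\partial^nv+\cdots,$$
where $\partial=\partial_x$ and the dots are differential polynomials of lower order with constant coefficients.

We prove two classification theorems. Theorem 1 says that (1.1) exhausts the irreducible integrable systems with $B^\pm=C^\pm=0$. Theorem 2 allows arbitrary $B^\pm$ and $C^\pm$. It gives explicitly all integrable systems with $v=\bar u$ that satisfy two physical conditions.

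Section 2 derives the integrability conditions, the Lax pair and the conservation laws. Section 3 treats the Chen-Lee-Liu class. Section 4 contains the second classification and examples, and section 5 closes with some remarks.

## 2. Coupled DNLS equations

Throughout, $a,c\in V^+$, $b,d\in V^-$ and $X,Y\in V^+\otimes V^-$. An element $\delta\in gl(V^+)\oplus gl(V^-)$ acts on tensors by $\delta\cdot(a\otimes b)=\delta a\otimes b+a\otimes\delta b$. We define
$$\begin{aligned}\{abc\}&=T(a\otimes b)c+T(c\otimes b)a-B^+(a,b,c),\\ \{bad\}&=-T(a\otimes b)d-T(a\otimes d)b-B^-(b,a,d),\\ D(a\otimes b)c&=\{abc\},\qquad D(a\otimes b)d=-\{bad\},\qquad A=T-D.\end{aligned}\tag{2.1}$$
Both triple products are symmetric in their outer arguments. The cubic terms of (1.2) become
$$\begin{aligned}K_3^+&=2A(u\otimes v)u_x+2A(u\otimes v_x)u+\{uvu\}_x,\\ K_3^-&=-2A(u\otimes v)v_x-2A(u_x\otimes v)v+\{vuv\}_x.\end{aligned}\tag{2.2}$$

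### 2.1 Necessary conditions

We use the resonance argument of Zakharov and Schulman [14], in the symbolic form of [15].

**Lemma 1.** *If (1.2) is integrable, then $C^\pm$ are determined by the cubic terms, and*
$$[D(X),D(Y)]=D\bigl(D(X)\cdot Y\bigr),\tag{2.3a}$$
$$[A(X),D(Y)]=D\bigl(A(X)\cdot Y\bigr),\tag{2.3b}$$
$$[A(X),A(Y)]=A\bigl(A(X)\cdot Y-A(Y)\cdot X+D(X)\cdot Y\bigr).\tag{2.3c}$$

*Proof.* Write the right-hand side of (1.2) as $K_1+K_3+K_5$, graded by degree. It is homogeneous when $u,v,\partial$ have weights $\frac12,\frac12,1$, and it is invariant under $(u,v)\to(su,s^{-1}v)$. Taking a homogeneous component, we may assume that the symmetry $S_1+S_3+S_5+\cdots$ has the same two properties.

The symbol of a term is obtained by substituting $u=\sum a_ie^{k_ix}$, $v=\sum b_je^{l_jx}$ and keeping the multilinear coefficient. Put $\omega_n(k)=k^n$ for a wave in $V^+$ and $\omega_n(k)=-(-k)^n$ for a wave in $V^-$. Let $\Omega_n$ be $\omega_n$ of the resulting wave minus the sum of $\omega_n$ over the incoming waves.

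In degree three, commutativity gives $S_3=\Omega_n\Phi$ with $\Phi=K_3/\Omega_2$. In degree five it gives
$$\Omega_2S_5-\Omega_nK_5+\sum\bigl(\Omega_2^{\rm out}\Omega_n^{\rm in}-\Omega_n^{\rm out}\Omega_2^{\rm in}\bigr)\Phi^{\rm out}\circ\Phi^{\rm in}=0.$$
The sum runs over the nine ways of feeding three of the five waves into an inner cubic term. Since $\Omega^{\rm in}+\Omega^{\rm out}=\Omega$, the bracket equals $\Omega_2^{\rm out}\Omega_n$ on the quadric $\Omega_2=0$.

This quadric has rank four, so it is irreducible. Moreover, $\Omega_n$ does not vanish identically on it. For the $u$-equation take $k_j=1+e^{2\pi ij/3}$ and $l_1=l_2=-1$, which gives $\Omega_2=0$ and $\Omega_n=3-\sum k_j^n<0$. The $v$-equation is symmetric. Hence
$$K_5=\sum K_3^{\rm out}\circ\Phi^{\rm in}\qquad\text{on }\Omega_2=0.\tag{2.4}$$
The symbol $K_5$ is constant, so (2.4) determines it.

Now consider three waves $a,b,z$, where $a$ and $b$ have exponents $k$ and $-k+\epsilon$. Let $z$ have exponent $k'$ if $z\in V^+$ and $-k'$ if $z\in V^-$. In both cases (2.2) gives
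$$K_3=2(k'-k)\,r(a\otimes b)z+O(\epsilon),\quad \Omega_2=2\epsilon(k'-k)+O(\epsilon^2),\quad r=A+\frac{k'}{k'-k}D.\tag{2.5}$$
Thus $\Phi=r(a\otimes b)z/\epsilon+O(1)$.

Apply (2.4) to $a_1,b_1,a_2,b_2,z$, with exponents $k_1,\,-k_1+\epsilon_1,\,k_2,\,-k_2+\epsilon_2,\,\pm k_3$ and distinct $k_i$. To first order the quadric is
$$\epsilon_1(k_3-k_1)+\epsilon_2(k_3-k_2)=0.$$
Let $\epsilon_1,\epsilon_2\to0$ along the quadric. Poles come only from the three inner triples containing $a_1,b_1$ and the three containing $a_2,b_2$. They must cancel. With $X=a_1\otimes b_1$ and $Y=a_2\otimes b_2$, this is the classical Yang-Baxter equation
$$[r_{13}(X),r_{23}(Y)]=r_{23}\bigl(r_{12}(X)\cdot Y\bigr)-r_{13}\bigl(r_{21}(Y)\cdot X\bigr),$$
where $r_{ij}=A+s_{ij}D$ and $s_{ij}=k_j/(k_j-k_i)$.

We have $s_{12}+s_{21}=1$ and $s_{13}s_{23}=s_{12}s_{23}+s_{21}s_{13}$. For generic $k_1,k_2$, the functions $1,s_{13},s_{23}$ of $k_3$ are linearly independent. Their coefficients are affine in the free parameter $s_{12}$. The coefficient of $s_{23}$ gives (2.3a) and (2.3b). The coefficient of $1$, taken at $s_{12}=1$, gives (2.3c). ∎

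Identity (2.3a) says that $(V^+,V^-)$ is a Jordan pair. Let $\mathfrak d$ be its algebra of derivations, that is, of those $\delta$ with $[\delta,D(Y)]=D(\delta\cdot Y)$. It contains $D(X)$, $A(X)$ and $H=(1,-1)$. Identity (2.3c) is a form of the modified Yang-Baxter equation [16].

### 2.2 Lax formulation

Assume (2.3). We first construct the Kaup-Newell hierarchy of the Jordan pair by the method of Drinfeld and Sokolov [17], and then insert $A$.

Let $\mathfrak m$ be the quotient of $V^+\otimes V^-$ by the span of all $D(X)\cdot Y+D(Y)\cdot X$. Symmetrizing (2.3a) and (2.3c) shows that $D$ and $A$ vanish on this span. The brackets
$$[b,a]=a\otimes b,\qquad [X,z]=D(X)z,\qquad [X,Y]=D(X)\cdot Y,\qquad [V^\pm,V^\pm]=0$$
make $V^-\oplus\mathfrak m\oplus V^+$ a Lie algebra, a version of the Tits-Kantor-Koecher algebra. The Jacobi identity follows from (2.3a) and the symmetry of the triple products. We work in its semidirect sum with $\mathfrak d$, and put
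$$U=-\zeta^2H+\zeta(u+v).$$

Since ${\rm ad}\,H$ is invertible on $V^\pm$, there is a unique odd series $\Theta=\xi-\eta$ in $\zeta^{-1}$, with $\xi\in V^+$ and $\eta\in V^-$, such that
$$e^{-{\rm ad}\,\Theta}(\partial+U)=\partial-\zeta^2H+h,\qquad h\in\mathfrak m.\tag{2.6}$$
Its coefficients are differential polynomials, found order by order. The series $Q=-e^{{\rm ad}\,\Theta}H=\sum_j\zeta^{-j}Q_j$ satisfies $\partial Q+[U,Q]=0$, and
$$Q=-H+\xi+\eta-\xi\otimes\eta+\tfrac13\bigl(\{\xi\eta\xi\}+\{\eta\xi\eta\}\bigr)-\tfrac16\{\xi\eta\xi\}\otimes\eta+\cdots.$$
Writing $F_n=-Q_{2n}$, we find from these two relations
$$\begin{aligned}Q_1&=u+v,&Q_3&=u_x-v_x+\{uvu\}+\{vuv\},\\ F_1&=u\otimes v,&F_2&=u_x\otimes v-u\otimes v_x+\tfrac32\{uvu\}\otimes v.\end{aligned}$$

Split $\zeta^{2n}Q=U_n+N_n$, where $U_n$ contains the strictly positive powers of $\zeta$. Comparison of powers gives $\partial U_n+[U,U_n]=\zeta\,\partial Q_{2n-1}$. Therefore the flow
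$$\partial_n(u+v)=\partial Q_{2n-1}$$
satisfies $[\partial_n+U_n,\partial+U]=0$. Its linear part is $(\partial^nu,(-1)^{n+1}\partial^nv)$, and $\partial_1=\partial$.

The series $\partial_nQ+[U_n,Q]$ commutes with $\partial+U$ and vanishes at $u=v=0$. Its part $Z$ of lowest degree in the fields obeys $\partial Z=\zeta^2[H,Z]$, which forces $Z=0$. So the series vanishes. Together with $[U_n+N_n,U_m+N_m]=0$, this yields
$$\zeta^{2m}\partial_nQ-\zeta^{2n}\partial_mQ=[N_n,N_m]-[U_n,U_m].$$
The coefficient of $\zeta$ shows that the flows commute. The positive powers show that the operators $\partial_n+U_n$ commute. The constant term is
$$\partial_nF_m-\partial_mF_n=-D(F_n)\cdot F_m.\tag{2.7}$$

We now insert $A$. Consider the polynomial ring in the variables $u_j=\partial^ju$ and $v_j=\partial^jv$. For $\delta\in\mathfrak d$, let $\iota_\delta$ be its derivation $u_j\mapsto\delta u_j$, $v_j\mapsto\delta v_j$. It commutes with every $\partial_n$, and $[\iota_\delta,\iota_{\delta'}]=-\iota_{[\delta,\delta']}$. Uniqueness of $\Theta$ gives $\iota_\delta Q=[\delta,Q]$. Extend $\iota$ linearly to $\mathfrak d$-valued polynomials and set
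$$W_n=A(F_n),\qquad\tilde\partial_n=\partial_n-\iota_{W_n}.$$
By (2.7), $[\tilde\partial_n,\tilde\partial_m]=\iota_\Delta$, where
$$\Delta=A\bigl(D(F_n)\cdot F_m+W_n\cdot F_m-W_m\cdot F_n\bigr)-[W_n,W_m].$$
This vanishes by (2.3c). The curvature $\tilde\partial_nW_m-\tilde\partial_mW_n+[W_n,W_m]$ equals $-\Delta$, so it vanishes too. Since $\tilde\partial_nU_m+[W_n,U_m]=\partial_nU_m$, we obtain
$$[\tilde\partial_n+U_n+W_n,\ \tilde\partial_m+U_m+W_m]=0.\tag{2.8}$$

The variables $\tilde\partial_1^{\,j}u$, $\tilde\partial_1^{\,j}v$ differ from $u_j,v_j$ by an invertible triangular polynomial substitution. We may therefore take $\tilde\partial_1$ as the new $x$-derivative. The $\tilde\partial_n$ then become commuting local flows, and $u_j=\nabla^ju$, $v_j=\nabla^jv$ with $\nabla=\partial_x+A(u\otimes v)$. The flow $n=2$ is
$$\begin{aligned}u_t&=\nabla^2u+\nabla\{uvu\}-A(F)u,\\ v_t&=-\nabla^2v+\nabla\{vuv\}-A(F)v,\\ F&=\nabla u\otimes v-u\otimes\nabla v+\tfrac32\{uvu\}\otimes v.\end{aligned}\tag{2.9}$$
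It has the form (1.2) with cubic terms (2.2). Combining this with Lemma 1 proves the following.

**Lemma 2.** *The system (1.2) is integrable if and only if (2.3) holds and the system coincides with (2.9). It then has commuting symmetries of all orders and the Lax representation (2.8).*

### 2.3 Conservation laws

Let $\mu\neq0$ be a linear form on $V^+\otimes V^-$ with $\mu(A(X)\cdot Y)=\mu(D(X)\cdot Y)=0$. Write
$$e^{-{\rm ad}\,\Theta}(\partial_n+U_n)=\partial_n-\zeta^{2n}H+h_n.$$
This operator commutes with (2.6). Inspection of the highest power of $\zeta$ shows that $h_n$ has no $V^\pm$-component. Hence $\partial_n\mu(h)=\partial\mu(h_n)$. Both $\mu(h)$ and $\mu(h_n)$ are annihilated by $\iota_{A(X)}$, so also $\tilde\partial_n\mu(h)=\tilde\partial_1\mu(h_n)$.

Thus $\mu(h)$ generates conserved densities of (2.9), the first being $\mu(u\otimes v)$. The quadratic part of $h$ is that of $\frac\zeta2(\xi\otimes v+u\otimes\eta)$. Up to total derivatives it equals $\sum_j\zeta^{-2j}\partial^ju\otimes v$. All these densities are therefore nontrivial.

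## 3. Coupled Chen-Lee-Liu equations

The systems (1.2) with $B^\pm=C^\pm=0$ can be written as
$$u_t=u_{xx}+2(u\,v\,u_x),\qquad v_t=-v_{xx}+2(v_x\,u\,v),\tag{3.1}$$
with arbitrary trilinear products $(abc)\in V^+$ and $(bad)\in V^-$.

An *ideal* is a pair of subspaces $I^\pm\subset V^\pm$ containing every product that has an argument in $I^\pm$. The fields modulo an ideal obey a closed subsystem. As in [6], we call a nonlinear system *irreducible* if its only ideals are zero and the whole pair.

**Theorem 1.** *The system (3.1) is irreducible and integrable if and only if linear changes of $u$ and of $v$ turn it into (1.1). The number of inequivalent such systems with $\dim V^+=N$ is the number of divisors of $N$. For prime $N$, they are the type I and type II systems of [4].*

*Proof.* Let (3.1) be irreducible and integrable. Here (2.1) reads
$$\begin{aligned}T(a\otimes b)c&=(abc),&A(a\otimes b)c&=-(cba),\\ T(a\otimes b)d&=-(dab),&A(a\otimes b)d&=(bad),\end{aligned}\tag{3.2}$$
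and $\{abc\}=(abc)+(cba)$.

*Step 1: the products $\{abc\}$ span $V^+$.* The identities (2.3) imply
$$[T(X),T(Y)]=T\bigl(T(X)\cdot Y-A(Y)\cdot X\bigr).$$
Fix $b$ and write $ac=(abc)$. Take $X=a\otimes b$ and $Y=c\otimes b$, and antisymmetrize in $a,c$. For $e\in V^+$ we get
$$a(ce)-c(ae)=(ac-ca)e.\tag{3.3}$$
The span $I$ of all $\{\cdot\cdot\cdot\}$-products in $V^+$ is stable under derivations. By (3.2) it is a two-sided ideal for the multiplication $ac$, and the quotient is anticommutative.

In the quotient, (3.3) says that the cyclic sum $\Sigma=(ac)e+(ce)a+(ea)c$ equals $-(ac)e$. Summing cyclically gives $3\Sigma=-\Sigma$, so $(ac)e=0$. Hence $T(a\otimes b)T(c\otimes b)=0$ on $V^+/I$ for all $a,b,c$.

By polarization, $T(a_1\otimes b_1)\cdots T(a_j\otimes b_j)$ is alternating in $b_1,\dots,b_j$ on $V^+/I$. It therefore vanishes for $j>\dim V^-$. On the other hand, the spans of all products $(abc)$ and $(bad)$ form a nonzero ideal, so the vectors $T(X)c$ span $V^+$. It follows that $I=V^+$.

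*Step 2: the associated Lie algebra is simple.* Let $\mathfrak g_0=D(V^+\otimes V^-)$ and $\mathfrak g=V^-\oplus\mathfrak g_0\oplus V^+$, with $[b,a]=D(a\otimes b)$. The Killing form $\kappa$ of $\mathfrak g$ is invariant under the derivations $T(X)$ and $A(X)$. By (3.2), this means
$$f(a,b,c,d):=\kappa((abc),d)=\kappa(a,(bcd))=\kappa((cda),b)=\kappa(c,(dab)).\tag{3.4}$$
Thus the kernel of $\kappa$ on $V^+\times V^-$ is an ideal. We also have
$$\kappa(\delta,D(c\otimes d))=-\kappa(\delta c,d),\qquad\delta\in\mathfrak g_0.\tag{3.5}$$

If the kernel were the whole pair, $\kappa$ would vanish and $\mathfrak g$ would be solvable by Cartan's criterion. Then $\mathfrak g_0\subset[\mathfrak g,\mathfrak g]$ would act nilpotently, contrary to Step 1. So the kernel is zero, and (3.5) shows that $\mathfrak g$ is semisimple.

The simple ideals of $\mathfrak g$ are stable under all derivations. They are therefore graded, and none lies in $\mathfrak g_0$, which acts faithfully on $V^+\oplus V^-$. By (3.2), a product lies in any simple ideal that contains one of its outer arguments. So $f$ vanishes on arguments taken from different simple ideals. By (3.4), each simple ideal then defines an ideal of (3.1). Hence $\mathfrak g$ is simple.

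*Step 3: an involution of $\mathfrak g_0$.* All derivations of $\mathfrak g$ are inner, so $A(X)\in\mathfrak g_0$. By (3.4) and (3.5), the form
$$\kappa\bigl(A(a\otimes b),D(c\otimes d)\bigr)=f(c,b,a,d)$$
is symmetric in $a\otimes b$ and $c\otimes d$. Hence $A=RD$ for a self-adjoint operator $R$ on $\mathfrak g_0$.

Let $\omega=\kappa([\cdot,\cdot],\cdot)$ on $\mathfrak g_0$, and let $R_i$ denote $R$ acting in the $i$th argument. Identity (2.3c) becomes
$$(R_1R_2-R_1R_3-R_2R_3-R_3)\,\omega=0.$$
Since $\omega$ is alternating, we may permute the indices. Adding the equation with $2$ and $3$ exchanged gives $(2R_2R_3+R_2+R_3)\omega=0$. For $J=1+2R$ this says $J_iJ_j\omega=\omega$ whenever $i\ne j$. Therefore
$$J_1\omega=J_1J_2J_3\omega=J_3\omega,\qquad J_3^2\omega=\omega.$$
The first relation says that $J$ commutes with ${\rm ad}\,\mathfrak g_0$. The second says that $J^2=1$ on $[\mathfrak g_0,\mathfrak g_0]$. So $J$ preserves the centre $\mathbb CH$ and equals $\pm1$ on each simple ideal of $\mathfrak g_0$. In addition, $JD=T+A$ gives
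$$JD(a\otimes b)c=(abc)-(cba),\tag{3.6}$$
which is skew in $a,c$.

*Step 4: identification.* Suppose first that $J$ has one sign $\varepsilon$ on $[\mathfrak g_0,\mathfrak g_0]$. This includes the case of Abelian $\mathfrak g_0$. By (3.5),
$$JD(a\otimes b)=\varepsilon\bigl(D(a\otimes b)-2\langle a,b\rangle H\bigr),$$
where $\langle\,,\rangle$ is a multiple of $\kappa$. Skewness of (3.6) gives $\{abc\}=\langle a,b\rangle c+\langle c,b\rangle a$, so the multiple is nonzero. Then $(abc)$ is $\langle a,b\rangle c$ or $\langle c,b\rangle a$. These are types I and II.

Suppose next that both signs occur. A grading $V^-\oplus\mathfrak g_0\oplus V^+$ of a simple Lie algebra is given by a Dynkin node with coefficient one in the highest root. The diagram of $[\mathfrak g_0,\mathfrak g_0]$ is obtained by deleting this node. Such a node disconnects the diagram only in type $A$. Hence $V^+$ consists of $m_1\times m_2$ matrices with $m_1,m_2\ge2$, and $\{abc\}=abc+cba$. We have
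$$JD(a\otimes b)c=\pm(abc-cba)+\nu\,{\rm tr}(ab)\,c$$
for some constant $\nu$, and skewness forces $\nu=0$. So $(abc)$ is $abc$ or $cba$, and transposition turns the second into the first.

In every case (3.4) determines the product on $V^-$, and we obtain (1.1).

Conversely, (1.1) has a third-order symmetry [18]. It is irreducible, because one nonzero matrix generates the whole pair. The operators $T(X)$ on $V^+$ span a space of dimension $m_1^2$. Different ordered factorizations $N=m_1m_2$ are thus inequivalent. ∎

## 4. Gauge transformations and generalizations

We turn to the equation for $q\in\mathbb C^N$,
$$iq_t+q_{xx}+iM(q)q_x+B(q,\bar q_x,q)+C(q,\bar q)=0.\tag{4.1}$$
The entries of the matrix $M(q)$ are linear combinations of the $q_j\bar q_k$, and $B,C$ are as in (1.2). Together with its conjugate, (4.1) is a system (1.2) for $u=q$, $v=\bar q$ in the time $it$. We impose two conditions:

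(a) $M(q)$ is Hermitian for every $q$;

(b) $q^\dagger q$ is a conserved density.

We identify $a\otimes\bar b$ with the matrix $ab^\dagger$. For Hermitian $X$, each of $T(X),D(X),A(X)$ acts on $\bar q$ by the conjugate of its action on $q$. We regard these operators as $N\times N$ matrices.

### 4.1 Classification

The list is described by three pieces of data.

**(i) A triple product.** Choose an orthogonal sum $\mathbb C^N=V_0\oplus V_1\oplus\cdots\oplus V_r$. The product $\{a\bar bc\}$ is the direct sum of products on the summands. On $V_0$ it is zero. On $V_j$, $j\geq1$, it is $ic_j$ times the triple product of an irreducible Hermitian symmetric space, with $c_j$ real and nonzero. These are [19, 20]:

- rectangular, symmetric or skew matrices, with $ab^\dagger c+cb^\dagger a$;
- vectors of dimension at least three, with $(b^\dagger a)c+(b^\dagger c)a-(a^Tc)\bar b$;
- two exceptional products, in dimensions 16 and 27.

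The matrices $D(X)$ with $X$ Hermitian form the sum $\mathfrak k$ of the isotropy algebras. Put $\mathfrak s=[\mathfrak k,\mathfrak k]$. Let $E$ be the space of Hermitian matrices commuting with $\mathfrak k$. Its elements are block diagonal, arbitrary on $V_0$ and scalar on each other $V_j$.

**(ii) An ordering, signs and a subspace.** Order the simple ideals of $\mathfrak s$ as $\mathfrak s_1,\dots,\mathfrak s_\ell$, and choose signs $\varepsilon_1,\dots,\varepsilon_\ell$. Choose a real subspace $\mathfrak c\subset E$, regarded as an Abelian Lie algebra.

**(iii) Homomorphisms.** Choose Lie algebra homomorphisms
$$\varphi_\beta:\mathfrak c\oplus\mathfrak s_1\oplus\cdots\oplus\mathfrak s_{\beta-1}\to\mathfrak s_\beta,\qquad\psi:\mathfrak c\oplus\mathfrak s\to iE,$$
such that the values of $\psi$ commute with the matrices in $\mathfrak c$.

For Hermitian $X$, let $X_{\mathfrak c}$ be its orthogonal projection on $\mathfrak c$, and let $X_\beta$ be the $\mathfrak s_\beta$-component of $D(X)$. Define $\gamma=(\gamma_0,\dots,\gamma_\ell)\in\mathfrak c\oplus\mathfrak s$ recursively, and then $A$, by
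$$\begin{gathered}\gamma_0=X_{\mathfrak c},\qquad\gamma_\beta=\varphi_\beta(\gamma_0,\dots,\gamma_{\beta-1})+\varepsilon_\beta X_\beta,\\ A(X)=\psi(\gamma)+\sum_\beta\Bigl(\varphi_\beta(\gamma)-\tfrac12(1-\varepsilon_\beta)X_\beta\Bigr).\end{gathered}\tag{4.2}$$

**Theorem 2.** *An equation (4.1) is integrable and satisfies (a) and (b) if and only if, for some data (i)–(iii), it is*
$$i(q_t+Wq)+\nabla^2q+\nabla\{q\bar qq\}=0,\tag{4.3}$$
*where $A$ is given by (4.2) and*
$$\nabla=\partial_x+A(qq^\dagger),\qquad W=A\bigl(i(pq^\dagger-qp^\dagger)\bigr),\qquad p=\nabla q+\tfrac34\{q\bar qq\}.$$
*Every such equation has a Lax pair and infinitely many commuting symmetries and conservation laws.*

*Proof.* In $\mathfrak m$ we have $\{uvu\}\otimes v=u\otimes\{vuv\}$. Hence $F=pq^\dagger-qp^\dagger$, and (2.9) consists of (4.3) and its conjugate. By Lemma 2, it remains to solve (2.3) under (a) and (b). Below, $X$ and $Y$ are Hermitian.

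*Step 1: $A(X)$ and $D(X)$ are skew-Hermitian.* By (b), ${\rm tr}(K_3^+\otimes v+u\otimes K_3^-)$ is a total derivative. Its symbol vanishes at the exponents $k_1,-k_1,k_2,-k_2$. By (2.5), this gives
$${\rm tr}\bigl(r_{12}(X)\cdot Y\bigr)={\rm tr}\bigl(r_{21}(Y)\cdot X\bigr).$$
At $k_1=0$ we have $r_{12}=T$ and $r_{21}=A$. The left side is then zero, because $T(qq^\dagger)=\frac i2M(q)$ is skew-Hermitian by (a). So $A(Y)+A(Y)^\dagger=0$, and the same follows for $D=T-A$.

*Step 2: the triple product.* Let $\mathfrak h$ be the Lie algebra of the compact group of unitary automorphisms of the triple product. It contains $A(X)$ and $D(X)$. The bracket $[a,c]=D(i(ac^\dagger-ca^\dagger))$ makes $\mathfrak h\oplus\mathbb C^N$ an effective orthogonal symmetric Lie algebra. The Jacobi identity for three vectors follows from the symmetry of the triple product.

By Cartan's theorem [19, Chs. V, VIII], such an algebra is the direct sum of a Euclidean one and irreducible semisimple ones. Since $\mathfrak h$ contains multiplication by $i$ as a central element, the irreducible summands are Hermitian. This gives (i), together with
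$$\mathfrak h=u(V_0)\oplus\mathfrak k=iE\oplus\mathfrak s.$$

*Step 3: reformulation of (2.3c).* Let $X_E$ be the orthogonal projection on $E$, and let $X_{\mathfrak s}=\sum X_\beta$. By equivariance, $D$ maps $E$ into the centre of $\mathfrak k$ and $E^\perp$ onto $\mathfrak s$. So $X\mapsto(X_E,X_{\mathfrak s})$ is onto $E\oplus\mathfrak s$, with kernel $\mathcal K=E^\perp\cap\ker D$.

The $\mathfrak k$-module $\mathcal K$ has no invariants. It is therefore spanned by the elements $D(X)\cdot Y$ with $Y\in\mathcal K$. These equal $D(X)\cdot Y+D(Y)\cdot X$, so $A$ annihilates them. Thus $A(X)$ depends only on $(X_E,X_{\mathfrak s})$.

Write $A=\psi+\varphi^-$, with $\psi(X)\in iE$ and $\varphi^-(X)\in\mathfrak s$. Put $\varphi^+(X)=\varphi^-(X)+X_{\mathfrak s}$ and
$$\Gamma=\bigl\{(\psi(X),X_E,\varphi^+(X),\varphi^-(X))\bigr\}\subset(iE\ltimes E)\oplus\mathfrak s\oplus\mathfrak s,$$
where $E$ is an Abelian ideal on which $iE$ acts by commutators.

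Let $Z$ be the argument of $A$ on the right of (2.3c). The bracket of the elements belonging to $X$ and $Y$ has second entry $Z_E$. Its last two entries differ by $Z_{\mathfrak s}$. Its first and last entries add up to $[A(X),A(Y)]$. Hence (2.3c) holds exactly when $\Gamma$ is a subalgebra.

*Step 4: the Abelian part.* The next two steps use ideas from Milnor's description of flat Lie groups [21] and Ozeki's topological study of compact groups acting simply transitively [22]. When the algebra is compact and simple, the corresponding operator equation was solved in [23].

Put $\mathfrak u=\Gamma\cap E$, and let $\mathfrak c$ be its orthogonal complement in $E$. Both are invariant under $\psi(\Gamma)$. The quotient $\Gamma/\mathfrak u$ embeds in the compact algebra $iE\oplus\mathfrak s\oplus\mathfrak s$. Its simply connected group is therefore $P\times L$, with $P$ a vector group and $L$ compact semisimple.

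Let $G$ be the simply connected group of $\mathfrak s$, with a bi-invariant metric. Then $P\times L$ acts by isometries on $(E/\mathfrak u)\times G\cong\mathfrak c\times G$. The action is affine on the first factor and is $g\mapsto\varphi^+g(\varphi^-)^{-1}$ on the second. The differential of the orbit map at $(0,1)$ is the bijection $(X_{\mathfrak c},X_{\mathfrak s})$. An open orbit of a group of isometries is closed, so the orbit map is a covering. Its target is simply connected, and we get a diffeomorphism
$$P\times L\longrightarrow\mathfrak c\times G.\tag{4.4}$$

The compact group $L$ has a fixed point in $\mathfrak c$. Its fixed set is invariant under the transitive group $P\times L$, so $L$ acts trivially on $\mathfrak c$. Then $P$ is transitive on $\mathfrak c$. Since $P$ is Abelian, each of its elements moves all points by the same distance, and is therefore a translation. Thus $\psi(\Gamma)$ commutes with $\mathfrak c$.

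By (4.4), the compact manifolds $L$ and $G$ are homotopy equivalent, so $\dim L=\dim G$. Consequently $\gamma_0=X_{\mathfrak c}$ identifies the Lie algebra of $P$ with $\mathfrak c$.

*Step 5: the semisimple part.* For a simply connected compact group, $\pi_3$ is free Abelian with one generator for each simple factor. We orient the generators by the Cartan 3-form, so that isomorphisms of simple groups preserve them. The homotopy equivalence $\varphi^+(\varphi^-)^{-1}:L\to G$ induces $\Lambda=\varphi^+_*-\varphi^-_*$ on $\pi_3$. So $\Lambda$ is a nonsingular square matrix.

Some term of $\det\Lambda$ is nonzero. We can therefore number the simple ideals $\mathfrak l_\beta$ of the Lie algebra of $L$, and choose signs $\varepsilon_\beta$, so that the $\mathfrak s_\beta$-component of $\varphi^{\varepsilon_\beta}$ is nonzero on $\mathfrak l_\beta$. These maps $\mathfrak l_\beta\to\mathfrak s_\beta$ are injective. Since $\dim L=\dim G$, they are isomorphisms, and we use them to identify $\Gamma/\mathfrak u$ with $\mathfrak c\oplus\mathfrak s$.

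A homomorphism that maps one simple ideal onto $\mathfrak s_\beta$ annihilates the complementary ideal. So the $\mathfrak s_\beta$-component of $\varphi^{\varepsilon_\beta}(\gamma)$ is $\gamma_\beta$. Denote that of $\varphi^{-\varepsilon_\beta}(\gamma)$ by $\varphi_\beta(\gamma)$. Then
$$X_\beta=\varepsilon_\beta\bigl(\gamma_\beta-\varphi_\beta(\gamma)\bigr).$$

Draw an arrow $\alpha\to\beta$ when $\varphi_\beta(\mathfrak s_\alpha)\ne0$. Dimensions do not decrease along arrows. Suppose there is a cycle $\beta_1\to\cdots\to\beta_j\to\beta_1$, possibly a loop. Each $\varphi_{\beta_i}$ is then an isomorphism on $\mathfrak s_{\beta_{i-1}}$ and zero on the other ideals. Row $\beta_i$ of $\Lambda$ is thus $\pm(e_{\beta_i}-e_{\beta_{i-1}})$. These rows are linearly dependent, which is impossible.

So there are no cycles, and we can order the ideals so that $\varphi_\beta$ depends only on $\gamma_0,\dots,\gamma_{\beta-1}$. This gives (ii), (iii) and (4.2).

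*Step 6: the converse.* Given (i)–(iii), identities (2.3a) and (2.3b) hold because $D(X),A(X)\in\mathfrak h$. The set $\Gamma$ consists of the elements
$$\bigl(\psi(\gamma),\ \gamma_0+w,\ \varphi^+(\gamma),\ \varphi^-(\gamma)\bigr),\qquad\gamma\in\mathfrak c\oplus\mathfrak s,\quad w\in E\cap\mathfrak c^\perp.$$
It is a subalgebra, because $\psi$ and $\varphi^\pm$ are homomorphisms and the values of $\psi$ commute with $\mathfrak c$. Hence (2.3c) holds. Condition (a) holds because $T=A+D$ is skew-Hermitian. Section 2.3 with $\mu={\rm tr}$ gives (b) and the higher conservation laws. ∎

By section 2.2, the equations $g_x=gA(qq^\dagger)$ and $g_t=gW$ are compatible. For a unitary solution $g$ with values in the group of $\mathfrak h$, the field $w=gq$ satisfies
$$iw_t+w_{xx}+\{w\bar ww\}_x=0.$$
Every equation of Theorem 2 is therefore gauge equivalent to a direct sum of Fordy's systems [5] and linear Schrödinger equations.

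### 4.2 Matrix systems

Take $m_1\times m_2$ matrices with $\{abc\}=abc+cba$, and let $\pi$ be any representation of $gl(m_1)$ of dimension $m_2$. Put $\sigma(a\otimes b)=ab$ and
$$A(X)c=-c\,\pi(\sigma X),\qquad A(X)d=\pi(\sigma X)\,d.$$
These are derivations. Since $\sigma(A(X)\cdot Y)=0$ and $\sigma(D(X)\cdot Y)=[\sigma X,\sigma Y]$, identity (2.3c) holds. With $\Pi=\pi(uv)$, the system (2.9) is
$$\begin{aligned}u_t={}&u_{xx}+2(uvu)_x-2u_x\Pi-2u\,\pi(uv_x)+u\Pi^2-2uvu\Pi+u\,\pi\bigl(3(uv)^2-2u\Pi v\bigr),\\ v_t={}&-v_{xx}+2(vuv)_x-2\Pi v_x-2\pi(u_xv)v-\Pi^2v+2\Pi vuv-\pi\bigl(3(uv)^2-2u\Pi v\bigr)v.\end{aligned}\tag{4.5}$$
If $\pi(Y^\dagger)=\pi(Y)^\dagger$, the reduction $v=iu^\dagger$, $t\to it$ gives an equation of Theorem 2.

For $\pi=0$, (4.5) is the matrix Kaup-Newell system. For square matrices and $\pi={\rm id}$, it is the system $S_5'''(0,1)$ of [10]. Other representations give systems outside the classes treated in [8–11]. A small example has $2\times3$ matrices and the spin-one representation.

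### 4.3 Vector systems

Let $u$ be a column and $v$ a row, and put $\rho=vu$ and $\{uvu\}=2\rho u$. Here $\mathfrak s=su(N)$, and the two choices of $\varepsilon_1$ give
$$\begin{aligned}u_t&=u_{xx}+2(\rho u)_x+2\rho Su_x+2(v_xu)Su+\rho^2(S^2-S)u-2\rho(vSu)Su,\\ u_t&=u_{xx}+2\rho u_x+2\rho Su_x+2(v_xu)Su+\rho^2(S^2+S)u-2\rho(vSu)Su.\end{aligned}\tag{4.6}$$
The constant matrix $S$ is Hermitian, and the reduction is $v=ic_1u^\dagger$, $t\to it$. The first family contains the type II system of [4] at $S=-1$. The second contains the type I system at $S=0$ and the new coupled Kaup-Newell system of [4] at $S=1$.

## 5. Concluding remarks

The two classical DNLS equations behave differently when components are added. The Kaup-Newell equation extends to every Hermitian symmetric space. By Theorem 1, the Chen-Lee-Liu form (3.1) extends irreducibly only to rectangular matrices. That theorem assumes no Hermitian reduction, Hamiltonian structure or group invariance.

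Theorem 2 replaces Kundu's single parameter by a triangular family of homomorphisms between compact Lie algebras. Different data may describe the same equation, and we have not removed such repetitions. Conditions (a) and (b) are what make the algebras compact. Without them, Lemma 2 still decides the integrability of any given system, including mixed-sign and Eckhaus-type systems, but we do not have an explicit list. Terms of lower weight, such as a Kerr nonlinearity, are outside the class considered here.
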